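\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\HH{\mathcal{H}}
\def\VV{\mathcal{V}}
\def\IM{\mathrm{Im}\,}
\def\RE{\mathrm{Re}\,}
\def\Km{K_{\rm mix}}
\def\QED{\hspace*{\fill}$\square$\medskip}
\newenvironment{statement}[1]{\par\medskip\noindent{\bf #1:} \slshape}{\par\medskip}
\def\Proof{\noindent{\it Proof:} }

\title{\bf Geometric modular action \\ up to the square root of the energy \\
in rational chiral conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a unitary chiral conformal field theory satisfying Zhu's finiteness
condition, the modular Hamiltonian of a union of disjoint intervals
equals the stress-energy tensor smeared with the Casini-Huerta vector
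field, up to an operator bounded by $L_0^{1/2+\eps}$. We prove this for
the vacuum and for all other vector states of finite energy, and for
every algebra between the additive algebra of the intervals and its
dual. Thus the geometric part of the modular flow is universal among
these models. The exponent $\frac12$ cannot be lowered. For the $U(1)$
current, which is not rational, the remainder is as large as $L_0$.
\end{abstract}

\section{Introduction}

The modular group is defined by nothing but a von Neumann algebra and a
state. Nevertheless, it sometimes moves local observables along the
orbits of a spacetime flow. This happens in the vacuum for wedges
\cite{BW}, and for intervals in chiral conformal field theory
\cite{BGL}. The simplest regions for which it does not happen are the
unions $E$ of $n\geq2$ disjoint intervals. This paper determines how much
of the geometric action survives for them in interacting models.

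Two facts suggest an answer. Kawahigashi and Longo \cite{KL} constructed
product states on the algebra $A(E)$ whose modular groups act by
diffeomorphisms. Casini and Huerta \cite{CH} computed the vacuum modular
flow of the free Fermi field, and found a geometric flow accompanied by
a ``mixing'' of the intervals. Longo, Martinetti and Rehren \cite{LMR}
observed that the two geometric flows agree for one ``canonical'' choice
of the product state. They closed with two questions. Is the geometric
part of the vacuum flow universal? And is the canonical product state
distinguished by some ultraviolet regularity relative to the vacuum?

Evidence for universality has since accumulated. Rehren and Tedesco
\cite{RT} explained the fermionic mixing by a multilocal isomorphism.
Arias, Blanco, Casini and Huerta \cite{ABCH} conjectured that the local
term of the modular Hamiltonian, and the local temperature it defines,
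are the same in all theories. The same local term was found for the
$U(1)$ current \cite{ACHP}, together with a completely nonlocal one. For
general models, Hollands \cite{Ho} derived a Riemann-Hilbert problem for
the modular two-point function of a field, and Ag\'on, Casini and
Martinez \cite{ACM} read off the expected temperature from its leading
singularity. Xu \cite{Xu} used the product states to prove identities
for the mutual information without knowing the vacuum flow.

Outside free theories, these results on the flow concern one field
acting on the vacuum. They do not control the modular operator $\Delta$
on a general vector of high energy, which contains many quanta. We shall
prove the operator estimate
\begin{equation}\label{intro}
 \big\|\big(\log\Delta+2\pi T(\beta)\big)\xi\big\|\;\leq\;
 C_\eps\,\big\|(1+L_0)^{1/2+\eps}\xi\big\| ,
\end{equation}
where $T$ is the stress-energy tensor and $\beta$ is the vector field of
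the Casini-Huerta flow. Since $T(\beta)$ is of the order of $L_0$, this
identifies the leading part of the modular Hamiltonian. It does not
depend on the model, on the finite-energy state, or on the choice of the
algebra between $A(E)$ and the commutant of $A(E')$. No other vector
field can replace $\beta$, and this singles out the canonical product
state.

Our hypothesis is Zhu's $C_2$-cofiniteness \cite{Z}, the standard
finiteness condition of rational conformal field theory. Some such
hypothesis is needed: for the $U(1)$ current, (\ref{intro}) is false
with every exponent less than $1$, although the local term of
\cite{ACHP} is the expected one.

The theorem is stated in Sect.~\ref{sec:main}. Its proof has two
independent parts. In Sect.~\ref{sec:prod} we show that on a product of
$m$ field modes, the modular flow deviates from the geometric flow by an
amount controlled by $m$, with only a logarithmic dependence on the
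energy. The tool is a many-field version of the reflection argument in
Borchers' theorem \cite{Bo,Fl}; for one field it is closely related to
the methods of \cite{ACHP,Ho}. In Sect.~\ref{sec:few} we show that about
$\sqrt N$ modes suffice to create any vector of energy $N$. As an
algebraic statement this is due to Gaberdiel and Neitzke \cite{GN} and
Buhl \cite{Bu}. We need bounds on the coefficients, and obtain them from
unitarity by a different argument. Sect.~\ref{sec:cons} contains the
consequences for product states and local temperatures, and the two free
field examples which show the limits of the result.

\section{The geometric part of the modular Hamiltonian}\label{sec:main}

\subsection{Fields and local algebras}

We use the framework of \cite{CKLW}. Let $\VV=\bigoplus_{d\geq0}\VV_d$
be a simple unitary vertex operator algebra with vacuum $\Omega$,
conformal vector $\nu$ and central charge $c>0$. Let $\HH$ be the
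Hilbert space completion of an irreducible unitary module, for instance
of $\VV$ itself. We write $\HH_N$ for the finite-dimensional eigenspace
of $L_0$ at level $N$ above the lowest weight $h$, and $\HH_{\leq N}$,
$\VV_{\leq d}$ for the partial direct sums. The vectors in
$\bigcup_N\HH_{\leq N}$ are said to have {\em finite energy}. Put
$\HH^\infty=\bigcap_kD(L_0^k)$. Scalar products are antilinear in the
first entry.

For $a\in\VV_d$ let $a_k=a_{(k+d-1)}$ be the mode which lowers $L_0$ by
$k$, so that $\nu_k=L_k$. We extend $a\mapsto a_k$ linearly, and put
$a[z]=\sum_ka_kz^{-k}$. For $a\in\VV_{\leq d}$ and $b\in\VV_{\leq d'}$,
one has on finite-energy vectors
\begin{align}
 (a_k)^*&=(a^\dagger)_{-k}, && a^\dagger\in\VV_{\leq d},\label{adj}\\
 (\partial a)_k&=-k\,a_k, && \partial=L_{-1}+L_0,\label{der}\\
 [a_m,b_k]&=\sum_{j=0}^{d+d'-1}m^j\,(c^j)_{m+k},
   && c^j\in\VV_{\leq d+d'-j-1},\label{comm}\\
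 (a*b)_k&=\sum_{m\leq0}a_mb_{k-m}+\sum_{m>0}b_{k-m}a_m,
   && a*b\in\VV_{\leq d+d'} .\label{zhu}
\end{align}
The first formula expresses unitarity, and the second translation
covariance. We call $a$ {\em Hermitian} if $a^\dagger=a$; such vectors
span $\VV_{\leq d}$. The last two formulae are instances of the
Borcherds identity. The vectors $c^j$ depend only on $a$ and $b$, and
$a*b=\sum_{j\geq0}\binom dja_{(j-1)}b$ for $a\in\VV_d$ is Zhu's product.

We assume polynomial energy bounds: for each $d$ there are $C$ and
$p\in\NN$ such that $\|a_k\psi\|\leq C(1+l+|k|)^p\|a\|\|\psi\|$ for
$a\in\VV_{\leq d}$, $\psi\in\HH_l$. By iteration,
\begin{equation}\label{eb}
 \|a^1_{k_1}\cdots a^m_{k_m}\psi\|\leq
 C^m\Big(1+l+\sum_j|k_j|\Big)^{pm}\,\|\psi\|\prod_j\|a^j\| .
\end{equation}
A smooth function $f=\sum_k\hat f_kz^k:S^1\to\VV_{\leq d}$ then defines
a smeared field $Y(f)=\sum_k(\hat f_k)_k$, which preserves $\HH^\infty$.
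Let $A(I)$ be the von Neumann algebra generated by the closures of the
$Y(f)$ with $f$ supported in the interval $I$. We assume that the
algebras of disjoint intervals commute.

For a scalar function $b$ put $T(b)=Y(b\nu)=\sum_k\hat b_kL_k$. We
recall from \cite{GW,TL} that
\begin{equation}\label{lin}
 \|L_k\psi\|\leq C(1+|k|)^{3/2}\|(1+L_0)\psi\| ,
\end{equation}
that $T(b)$ is essentially self-adjoint on $\HH^\infty$ for smooth real
$b$, and that $e^{isT(b)}$ restricts to a smooth one-parameter group on
$\HH^\infty$.

Finally, $\VV$ is {\em $C_2$-cofinite} if the vectors $a_{(-2)}b$ span a
subspace of finite codimension. All these assumptions hold in the vacuum
sectors of the unitary minimal models, the WZW models and the moonshine
theory \cite{DLM,CKLW}. According to two recent preprints, the energy
bounds and locality are automatic in the vacuum sector \cite{SL}, and
rational unitary vertex operator algebras are $C_2$-cofinite \cite{RC}.
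Our proofs do not use these two results.

\subsection{The flow of an $n$-interval}

Let $E\subset S^1$ be a union of $n\geq1$ open intervals $(u_k,v_k)$
with disjoint closures, and $E'=S^1\setminus\overline E\neq\emptyset$.
Put
\begin{equation}
 g(z)=\mathrm{const}\cdot\prod_{k=1}^n\frac{z-u_k}{z-v_k},
\end{equation}
with the constant chosen such that $g>0$ on $E$. In the Cayley
coordinate $x$, where $z=\frac{1+ix}{1-ix}$ and the intervals are
$(a_k,b_k)$, this is a positive multiple of the function
$e^{\zeta(x)}=-\prod_k\frac{x-a_k}{x-b_k}$ of \cite{CH}. It is a proper
map of degree $n$ from the unit disc onto the upper half plane. On $S^1$
it is an unramified $n$-fold covering of
$\overline\RR=\RR\cup\{\infty\}$, and
\begin{equation}
 E=g^{-1}(\RR_+),\qquad E'=g^{-1}(\RR_-).
\end{equation}
With $z=e^{i\vartheta}$, define
\begin{equation}\label{beta}
 \beta=\Big(\frac{d\log|g|}{d\vartheta}\Big)^{-1},\qquad
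 V(t)=e^{-2\pi itT(\beta)} .
\end{equation}
The function $\beta$ is real analytic, with simple zeros at the $2n$
endpoints. The flow $\phi_s$ of $\beta\,\partial_\vartheta$ satisfies
$g\circ\phi_s=e^sg$. Hence $V(t)$ implements the Casini-Huerta flow
$\zeta\mapsto\zeta-2\pi t$.

Now let $M$ be any von Neumann algebra with
\begin{equation}
 A(E):=\bigvee_kA\big((u_k,v_k)\big)\;\subset\;M\;\subset\;
 \widehat A(E):=A(E')',
\end{equation}
and let $\Phi$ be any unit vector of finite energy. By the
Reeh-Schlieder theorem, $\Phi$ is cyclic and separating for $M$. We
denote the modular operator and conjugation of $(M,\Phi)$ by $\Delta$
and $J$. The case of main interest is $\Phi=\Omega$.

\begin{statement}{Theorem}
Let $\VV$ be $C_2$-cofinite. For every $\alpha\in(\frac12,1]$ there are
$C,\delta>0$ such that the following hold.

(i) $D(L_0)\subset D(\log\Delta)$, and $\Km:=\log\Delta+2\pi T(\beta)$
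satisfies
\begin{equation}\label{main}
 \|\Km\,\xi\|\leq C\,\|(1+L_0)^\alpha\xi\|\qquad(\xi\in D(L_0)).
\end{equation}

(ii) For $N\geq1$ and $\xi\in\HH_{\leq N}$, the function
$t\mapsto\Delta^{-it}V(t)\xi$ extends holomorphically to the disc
$|t|<\delta$, where its norm is at most $e^{CN^\alpha}\|\xi\|$. Moreover,
\begin{equation}\label{groups}
 \|\Delta^{it}\xi-V(t)\xi\|\leq C\,N^\alpha\,|t|\,\|\xi\|\qquad(t\in\RR).
\end{equation}
\end{statement}

\begin{statement}{Remark}
At energy $N$, the group $V(t)$ acts nontrivially already for
$|t|\sim N^{-1}$, while by (\ref{groups}) it agrees with the modular
group for $|t|\ll N^{-\alpha}$. The Theorem does not say that the mixing
is small at a fixed time $t$. For the free Fermi field it is not.
\end{statement}

\section{Modular flow of products of fields}\label{sec:prod}

This section does not use $C_2$-cofiniteness. We fix $d\geq2$, and $N_0$
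with $\Phi\in\HH_{\leq N_0}$. The value of a constant $C$ may change from
line to line.

\subsection{A polynomial identity}

We first define a flow on test functions which is adapted to the modular
group. Let $w_0=g(0)$ and
\begin{equation}
 q(w)=\big((w-w_0)(w-\overline{w_0})\big)^{n+N_0} .
\end{equation}
The $n$ points of $S^1$ over a point of $\overline\RR$ are distinct.
Inverting their Vandermonde matrix, we can write every real analytic
function $f$ on $S^1$ uniquely in the form
\begin{equation}\label{dec}
 f(z)\,\frac{d\vartheta}{2\pi}=\sum_{k=0}^{n-1}z^k\,q(w)F_k(w)\,dw,
 \qquad w=g(z),
\end{equation}
where the forms $qF_k\,dw$ are real analytic on $\overline\RR$. Define
$R_sf$ by replacing $F_k(w)$ with $e^{-s}F_k(e^{-s}w)$ in (\ref{dec}).
Because $q(w)/q(e^{-s}w)$ is real analytic on $\overline\RR$, this is a
one-parameter group on the real analytic functions. If $\iota$ generates
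the deck transformations of $g:S^1\to\overline\RR$, then
\begin{equation}\label{Rs}
 (R_sf)(z)=\sum_{k=0}^{n-1}r_k(s,z)\,f\big(\phi_{-s}(\iota^kz)\big)
\end{equation}
with real analytic scalar functions $r_k$ on $\RR\times S^1$. The same
formula defines $R_s$ on vector-valued functions.

\begin{statement}{Proposition 1}
There is $\kappa\in\NN$ such that for all $m\geq1$ and all real analytic
$f_1,\dots,f_m:S^1\to\VV_{\leq d}$,
\begin{equation}\label{poly}
 \Delta^{is/2\pi}\,Y(R_sf_1)\cdots Y(R_sf_m)\,\Phi
 =\sum_{|j|\leq\kappa m}e^{js}\,\eta_j\qquad(s\in\RR),
\end{equation}
with vectors $\eta_j\in\HH$ that do not depend on $s$.
\end{statement}

The point is that the degree grows only linearly with $m$, and does not
depend on the test functions.

\medskip

\Proof {\it Step 1: Correlation functions.} Let
$a^1,\dots,a^m\in\VV_{\leq d}$ be Hermitian. By locality, each field in
the formal series
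\[
 \prod_jz_j^{N_0}\prod_{i<j}(z_i-z_j)^{2d}\cdot
 a^1[z_1]\cdots a^m[z_m]\,\Phi
\]
can be moved next to $\Phi$. So this series contains no negative powers.
By (\ref{eb}) its coefficients grow polynomially. It therefore defines a
holomorphic $\HH$-valued function on the polydisc, bounded by a power of
$\prod_j(1-|z_j|)^{-1}$. Let $\Gamma(z_1,\dots,z_m)$ be this function
divided by the prefactor. Again by (\ref{eb}), the series
$a^1[z_1]\cdots a^m[z_m]\Phi$ converges for $0<|z_m|<\dots<|z_1|<1$, and
its sum is $\Gamma$. Away from the diagonals, the distributional
boundary value of $\Gamma$ on the torus is the product of the fields
applied to $\Phi$.

Let $\tau_1,\dots,\tau_m$ be real trigonometric polynomials of degree
less than $n$, regarded as Laurent polynomials in $z$. Put
\begin{equation}
 \Psi(w_1,\dots,w_m)=\sum_{z_j\in g^{-1}(w_j)}
 \Gamma(z_1,\dots,z_m)\prod_j\tau_j(z_j)\,q(w_j),
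\end{equation}
counting pre-images with multiplicity. The factor $q(g(z_j))$ cancels
the pole at $z_j=0$. Hence $\Psi$ is holomorphic on the connected domain
$\mathcal D$ of $m$-tuples of distinct points of the upper half plane.

\smallskip

{\it Step 2: Continuation from $E$ to $E'$.} Let
$F_j\in C_c^\infty(\RR_+)$ be real functions with pairwise disjoint
supports. For $0<\IM s<\pi$ define
\begin{equation}
 \Xi(s)=\int\Psi(e^sx_1,\dots,e^sx_m)\prod_jF_j(x_j)\,dx_j .
\end{equation}
The map $g$ is Lipschitz for the spherical metric on its range. So the
points $z_j$ occurring in this integral satisfy
$1-|z_j|\geq C^{-1}e^{-|\RE s|}\sin\IM s$ and
$|z_i-z_j|\geq C^{-1}e^{-|\RE s|}$. It follows that
\[
 \|\Xi(s)\|\leq C\big(e^{|\RE s|}/\sin\IM s\big)^{r}
\]
for some $r\in\NN$ depending on $m$. Derivatives in $s$ can be moved
onto the $F_j$ by partial integration, so that all derivatives of $\Xi$
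obey such a bound with the same $r$. Integrate $\Xi^{(r+2)}$ repeatedly
along vertical lines, starting from $\IM s=\pi/2$. This shows that $\Xi$
extends continuously to the closed strip, with
$\|\Xi(s)\|\leq Ce^{r|\RE s|}$. By Step 1, for real $s$,
\begin{equation}\label{bv}
 \Xi(s)=Y(f_{1,s}\,a^1)\cdots Y(f_{m,s}\,a^m)\,\Phi,\qquad
 f_{j,s}\frac{d\vartheta}{2\pi}=\tau_j(z)\,q(w)\,e^{-s}F_j(e^{-s}w)\,dw .
\end{equation}
The $f_{j,s}$ are real and have disjoint supports in $E$. The vector
$\Xi(s+i\pi)$ is given by the same formula with $F_j(-e^{-s}w)$, and now
the supports lie in $E'$.

\smallskip

{\it Step 3: Reflection.} Let $H$ and $H'$ be the closures of
$M_{\rm sa}\Phi$ and $M'_{\rm sa}\Phi$. By modular theory \cite{RvD},
each of these real subspaces consists of the vectors whose scalar
products with the other one are real. Both are invariant under
$\Delta^{it}$, and $\Delta^{-1/2}\chi=J\chi\in H$ for $\chi\in H'$.

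The product $X$ of the fields in (\ref{bv}) consists of symmetric
operators which commute with each other on $\HH^\infty$. Each of them is
a sum of operators whose closures are affiliated with $M$. For
$y=y^*\in M'$ we may move them past $y$ one at a time, and get
$\langle y\Phi,X\Phi\rangle=\langle X\Phi,y\Phi\rangle$. Thus
$\Xi(s)\in H$ for real $s$. Since $A(E')\subset M'$, the same argument
gives $\Xi(s+i\pi)\in H'$.

Let $\chi\in H'$ have compact spectral support for $\log\Delta$. Such
vectors are dense in $H'$, hence total in $\HH$. The function
\begin{equation}
 u(s)=\big\langle\Delta^{-i\bar s/2\pi}\chi,\;\Xi(s)\big\rangle
\end{equation}
is holomorphic in the strip and continuous on its closure. On $\IM s=0$
it pairs $H'$ with $H$, and on $\IM s=\pi$ it pairs $H$ with $H'$. So it
is real on both lines. By Schwarz reflection it extends to an entire
function of period $2\pi i$. As it is bounded by $Ce^{r|\RE s|}$, it is
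a Laurent polynomial in $e^s$.

\smallskip

{\it Step 4: The degree.} It suffices to estimate $\Xi(s)$ for real $s$.
We have
\[
 f_{j,s}=2\pi\,\tau_j\cdot\frac{q\circ g}{\beta}\cdot
 \tilde F_j(\log g-s),\qquad \tilde F_j(\zeta)=e^\zeta F_j(e^\zeta).
\]
The support of $f_{j,s}$ has distance at least $C^{-1}e^{-|s|}$ from the
endpoints of $E$. At the endpoints, $(\log g)'=1/\beta$ has simple
poles, and $(q\circ g)/\beta$ has poles of order at most
$\kappa_0=2(n+N_0)+1$. Hence
$\|f_{j,s}\|_{C^k}\leq C_ke^{(\kappa_0+k)|s|}$. Now use (\ref{eb}) and
$(1+\sum_j|k_j|)^{pm}\leq m^{pm}\sum_j(1+|k_j|)^{pm}$. With constants
that may depend on $m$ and the $F_j$, we get
\[
 \|\Xi(s)\|\leq C\sum_j\|f_{j,s}\|_{C^{pm+2}}
 \prod_{i\neq j}\|f_{i,s}\|_{C^2}\leq C\,e^{\kappa m|s|},
 \qquad\kappa=\kappa_0+2+p .
\]
So $u$ is annihilated by $D=\prod_{|j|\leq\kappa m}(\partial_s-j)$.

\smallskip

{\it Step 5: General test functions.} For fixed real $s$, consider the
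holomorphic function
\[
 w\mapsto D\,\big\langle\Delta^{-is/2\pi}\chi,\Psi(e^sw)\big\rangle
\]
on $\mathcal D$. By Step 4 its boundary value vanishes on the open set
of $m$-tuples of distinct positive numbers. By the edge-of-the-wedge
theorem \cite[Thm.~2-17]{SW} it vanishes identically. The vectors $\chi$
are total, and the Laurent polynomials of degree at most $\kappa m$ form
a finite-dimensional space. Therefore, for every $w\in\mathcal D$, the
function $s\mapsto\Delta^{is/2\pi}\Psi(e^sw)$ has the form of the
right-hand side of (\ref{poly}). By linearity this remains true for
complex $\tau_j$.

By (\ref{dec}) and multilinearity, we may assume in (\ref{poly}) that
$f_j\frac{d\vartheta}{2\pi}=\tau_j(z)q(w)F_j(w)dw\cdot a^j$, where now
$F_j\,dw$ is holomorphic near $\overline\RR$. A product of fields with
analytic test functions, applied to $\Phi$, is the integral of $\Gamma$
against these functions over any nested closed curves in the disc,
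sufficiently close to $S^1$, the curve for $z_1$ being outermost. Take
nested circles $\mathcal C_j$ in the upper half plane, close to
$\overline\RR$, and use the curves $g^{-1}(e^s\mathcal C_j)$. This gives
\[
 Y(R_sf_1)\cdots Y(R_sf_m)\Phi=\oint_{\mathcal C_1}\!\!\cdots
 \oint_{\mathcal C_m}\Psi(e^sw_1,\dots,e^sw_m)\prod_jF_j(w_j)\,dw_j .
\]
The same circles serve for all $s$ in a given bounded interval. Applying
$\Delta^{is/2\pi}$ proves (\ref{poly}). \QED

\subsection{Comparison with the geometric flow}

The flow $R_s$ moves points in the same way as the conformal
transformations $e^{isT(\beta)}$. The two differ by a matrix acting on
the $n$ points of a fibre of $g$, and this matrix is analytic in $s$. We
use this to continue the product of the modular group and the geometric
group to complex times.

\begin{statement}{Proposition 2}
There are $C,\delta>0$ with the following property. Let $N\geq2$,
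$1\leq m\leq N$, $|k_j|\leq N$, and let $a^j\in\VV_{\leq d}$ be unit
vectors. Then
\begin{equation}\label{word}
 t\mapsto\Delta^{it/2\pi}e^{itT(\beta)}\,a^1_{k_1}\cdots a^m_{k_m}\Phi
\end{equation}
extends holomorphically to $|t|<\delta$, with norm at most $N^{Cm}$.
\end{statement}

For the proof, let $\|f\|_\rho$ denote the supremum norm of a function
holomorphic on the annulus $e^{-\rho}\leq|z|\leq e^\rho$. Then
$\|\hat f_k\|\leq e^{-\rho|k|}\|f\|_\rho$.

\begin{statement}{Lemma 1}
Let $0<\rho\leq1$, $m\geq1$ and $l\geq0$. For $\VV_{\leq d}$-valued
$f_j$ and scalar $b_j$,
\begin{align}
 \|Y(f_1)\cdots Y(f_m)\psi\|&\leq(Cm/\rho)^{Cm}\,
   \|e^{\rho L_0}\psi\|\prod_j\|f_j\|_\rho,\label{E1}\\
 \|e^{\rho L_0/4}\,T(b_1)\cdots T(b_l)\Phi\|&\leq
   C_\rho^{\,l+1}\;l!\,\prod_j\|b_j\|_\rho ,\label{E2}
\end{align}
where $C$ is independent of $\rho$ and $m$, and $C_\rho$ is independent
of $l$.
\end{statement}

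\Proof For (\ref{E1}), expand the $f_j$ in Fourier series and $\psi$ in
eigenvectors of $L_0$. Apply (\ref{eb}) and
$x^{pm}\leq(2pm/\rho)^{pm}e^{\rho x/2}$. There remain $m+1$ geometric
series, each bounded by $C/\rho$.

For $0\leq\sigma'<\sigma\leq\rho/2$, the bound (\ref{lin}) gives
\[
 \|e^{\sigma'L_0}T(b)\psi\|\leq\sum_k|\hat b_k|e^{\sigma'|k|}
 \|L_ke^{\sigma'L_0}\psi\|\leq
 \frac{C_\rho\|b\|_\rho}{\sigma-\sigma'}\,\|e^{\sigma L_0}\psi\| .
\]
Applying this $l$ times with $\sigma-\sigma'=\rho/4l$, and using
$l^l\leq e^l\,l!$, we get (\ref{E2}). \QED

\noindent{\it Proof of Proposition 2:} All constants in this proof are
independent of $N$, $m$ and $l$. The commutator formula for the Virasoro
modes reads
\[
 [L_j,a_k]=\Big(-k\,a+j(L_0-1)a+
 \sum_{i\geq1}\binom{j+1}{i+1}L_ia\Big)_{j+k}.
\]
It follows that $i[T(\beta),Y(f)]=Y(-\beta f'+\mu f)$, where
$f'=df/d\vartheta$ and $\mu$ is a real analytic function with values in
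$\mathrm{End}\,\VV_{\leq d}$. Let $Q_tf$ be the solution of the
transport equation $\partial_tf_t=-\beta f_t'+\mu f_t$ with $f_0=f$. It
is the product of $f\circ\phi_{-t}$ with a matrix which is real analytic
in $(t,z)$. Differentiating $e^{-itT(\beta)}Y(Q_tf)e^{itT(\beta)}$ on
$\HH^\infty$, one finds
\begin{equation}\label{cov}
 e^{itT(\beta)}Y(f)e^{-itT(\beta)}=Y(Q_tf).
\end{equation}

Put $G_t=R_{-t}Q_t$ and $\beta_t=R_{-t}\beta$. By (\ref{Rs}), the
displacements of the argument cancel in $G_t$:
\begin{equation}\label{Gt}
 (G_tf)(z)=\sum_{k=0}^{n-1}G^{(k)}(t,z)\,f(\iota^kz),
\end{equation}
with real analytic matrices $G^{(k)}$. These matrices and $\beta_t(z)$
extend holomorphically to a complex neighbourhood of $\{0\}\times S^1$.
The maps $\iota^k$ and $\phi_s$, $s\in[-1,1]$, extend to a fixed annulus,
where they increase the distance from $S^1$ at most by a constant
factor. Hence there are $\rho_0,\delta_0\in(0,1]$ and $C_0\geq4$ such
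that
\begin{equation}\label{norms}
 \|R_sG_tf\|_{\rho/C_0}\leq C_0\|f\|_\rho,\qquad
 \|R_s\beta_t\|_{\rho_0}\leq C_0,
\end{equation}
for $0<\rho\leq\rho_0$, real $s\in[-1,1]$ and complex $|t|\leq\delta_0$.

Let $f_j=z^{k_j}a^j$. Then $Y(f_j)=a^j_{k_j}$ and
$\|f_j\|_{\rho_0/N}\leq e$. For $s$ and $t$ as in (\ref{norms}) define
\[
 P_l(s,t)=\Delta^{is/2\pi}\;Y(R_sG_tf_1)\cdots Y(R_sG_tf_m)\;
 T(R_s\beta_t)^l\,\Phi .
\]
This is holomorphic in $t$. Use (\ref{E1}) with $\rho=\rho_0/C_0N$, and
(\ref{E2}) with $\rho=\rho_0$. Since $m\leq N$ and $\Delta^{is/2\pi}$ is
unitary,
\begin{equation}\label{Pl}
 \|P_l(s,t)\|\leq N^{Cm}\,C^l\,l!\,.
\end{equation}

By Proposition 1, $P_l$ is a Laurent polynomial in $e^s$ of degree at
most $\kappa(m+l)$. Its coefficients are linear combinations of its
values at finitely many fixed points $s$, so they are holomorphic in
$t$. By Chebyshev's inequality, a polynomial of degree $k$ which is
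bounded by $1$ on $[e^{-1},e]$ is bounded by $C^k$ on the disc of radius
$e$. Consequently (\ref{Pl}) holds, with a larger $C$, for all complex
$|s|\leq1$. The series
\begin{equation}\label{series}
 \sum_{l\geq0}\frac{(it)^l}{l!}\,P_l(t,t)
\end{equation}
thus converges on a disc $|t|<\delta$ independent of $N$ and $m$. Its
sum is holomorphic and bounded by $N^{Cm}$.

For real $t$ we have $R_tG_t=Q_t$ and $R_t\beta_t=\beta$. By (\ref{E2}),
the exponential series for $e^{itT(\beta)}\Phi$ converges for small
$|t|$ in the norm $\|e^{\rho_0L_0/4}\cdot\|$. By (\ref{E1}) we may apply
the fields to it term by term. So (\ref{series}) equals
$\Delta^{it/2\pi}Y(Q_tf_1)\cdots Y(Q_tf_m)e^{itT(\beta)}\Phi$, which is
(\ref{word}) by (\ref{cov}). \QED

\section{Creating states with few fields}\label{sec:few}

From now on, $\VV$ is $C_2$-cofinite.

\subsection{High modes detect every state}

The $U(1)$ current can store an arbitrary amount of energy in its lowest
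mode. We show that this is impossible here: a vector of energy $N$
always contains modes of frequency almost $\sqrt N$, with an amplitude
which is at worst polynomially small.

\begin{statement}{Proposition 3}
Let $0<\gamma<\frac12$. There is $r\in\NN$ such that for all $N\geq r$
and $\xi\in\HH_N$,
\begin{equation}\label{obs}
 \|\xi\|\leq N^r\,\sup\big\{\|a_k\xi\|:\;a\in\VV_{\leq r},\
 \|a\|\leq1,\ k\geq N^\gamma\big\}.
\end{equation}
\end{statement}

The idea is as follows. On vectors without high modes, a derivative
costs at most a factor $N^\gamma$. Since high powers of a field are
derivative terms, positivity then forces a field of dimension $d$ to be
of size at most $N^{\gamma d}$. For the stress-energy tensor this is too
small to account for the energy $N$.

To make this precise, suppose that the Proposition is false. Then there
are an infinite set of integers $N$ and unit vectors $\xi_N\in\HH_N$
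such that for every fixed $a\in\VV$,
\begin{equation}\label{soft}
 \sup_{k\geq N^\gamma}\|a_k\xi_N\|\quad\hbox{is negligible}.
\end{equation}
Here {\em negligible} means $O(N^{-r})$ for all $r$, as $N\to\infty$ in
this set. Call a family $\eta=(\eta_N)$ with $\eta_N\in\HH_{\leq N}$
{\em soft}, if its norms are polynomially bounded and (\ref{soft}) holds
with $\eta_N$ in place of $\xi_N$. We suppress the index $N$.

Soft families are stable under linear combinations with polynomially
bounded coefficients, and under rotations by angles depending on $N$.
They are also stable under the operators
\[
 b^\geq=\sum_{m\geq0}b_m,\qquad b^>=\sum_{m>0}b_m\qquad(b\in\VV).
\]
Indeed, $a_kb_m\eta=b_ma_k\eta+[a_k,b_m]\eta$, and only $k,m\leq N$
matter. For $k\geq N^\gamma$, the first term is negligible by the energy
bounds. The second is negligible by (\ref{comm}), since
$k+m\geq N^\gamma$.

For soft $\eta,\eta'$, the function
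$\langle\eta',a[z]\eta\rangle=\sum_kz^{-k}\langle\eta',a_k\eta\rangle$
on $S^1$ is a trigonometric polynomial of degree at most $N$. By
(\ref{adj}), its coefficients with $|k|\geq N^\gamma$ are uniformly
negligible. Define the {\em order} of $a\in\VV$ by
\begin{equation}
 o(a)=\inf\big\{r>0:\;\langle\eta',a[1]\eta\rangle=O(N^r)
 \hbox{ for all bounded soft }\eta,\eta'\big\}.
\end{equation}
It is finite by the energy bounds. Clearly $o(\Omega)=0$,
$o(a^\dagger)=o(a)$ and $o(a+b)\leq\max(o(a),o(b))$. So
$o_d:=\sup\{o(a):a\in\VV_{\leq d}\}$ is attained at a Hermitian vector.

\begin{statement}{Lemma 2}
(i) $o(\partial a)\leq o(a)+\gamma$.

(ii) $o(a*b)\leq o(a)+o(b)$.

(iii) $2o_d\leq\max_{0\leq j\leq2d}\,(j\gamma+o_{2d-j})$.
\end{statement}

\Proof Let $\eta,\eta'$ be bounded and soft, and $r>o(a)$. Because we
may rotate the families, $\langle\eta',a[z]\eta\rangle=O(N^r)$ uniformly
in $z\in S^1$. The Dirichlet kernels of degree at most $N$ have
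$L^1$-norm $O(\log N)$, and $r>o(a)$ was arbitrary. Hence also
\begin{equation}\label{partial}
 \sup_{k'\leq k''}\Big|\sum_{k=k'}^{k''}
 \langle\eta',a_k\eta\rangle\Big|=O(N^r).
\end{equation}

Up to negligible terms, $\langle\eta',a[z]\eta\rangle$ has degree less
than $N^\gamma$. So (i) follows from (\ref{der}) and Bernstein's
inequality for the derivative of a trigonometric polynomial.

For (ii), insert the bounded soft family
$\eta'=a^>\eta/\max(\|a^>\eta\|,N^r)$ in (\ref{partial}). This gives
$\|a^>\eta\|=O(N^r)$. In the same way,
$\|(a^\dagger)^\geq\eta\|=O(N^r)$ for every bounded soft $\eta$. Summing
(\ref{zhu}) over $k$ gives
\begin{equation}\label{star}
 \langle\eta',(a*b)[1]\eta\rangle=
 \langle(a^\dagger)^\geq\eta',b[1]\eta\rangle+
 \langle\eta',b[1]\,a^>\eta\rangle .
\end{equation}
The families $N^{-r}(a^\dagger)^\geq\eta'$ and $N^{-r}a^>\eta$ are
bounded and soft, and (ii) follows.

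For (iii), let $a\in\VV_{\leq d}$ be Hermitian. Consider the symmetric
operator $X=\sum_{|k|<N^\gamma}a_k$, and split it as $X=X^\leq+X^>$
according to $k\leq0$ or $k>0$. Then
\[
 \|X\eta\|^2=\langle\eta,(X^\leq X+XX^>)\eta\rangle+
 \langle\eta,[X^>,X]\eta\rangle .
\]
Up to negligible terms, $(X^\leq)^*\eta=a^\geq\eta$ and
$X^>\eta=a^>\eta$, and $X$ agrees with $a[1]$ between soft families. By
(\ref{star}), the first term on the right is therefore
$\langle\eta,(a*a)[1]\eta\rangle$, up to a negligible error. It is
$O(N^{o_{2d}+\eps})$ for every $\eps>0$. By (\ref{comm}) the second term
equals
\[
 \sum_{j=0}^{2d-1}\;\sum_{0<m<N^\gamma}m^j\sum_{|k|<N^\gamma}
 \langle\eta,(c^j)_{m+k}\eta\rangle,\qquad c^j\in\VV_{\leq2d-j-1}.
\]
By (\ref{partial}), its $j$-th summand is
$O(N^{(j+1)\gamma+o_{2d-j-1}+\eps})$. Finally,
$|\langle\eta',a[1]\eta\rangle|\leq\|\eta'\|\|X\eta\|$ up to a
negligible error. This proves (iii). \QED

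\noindent{\it Proof of Proposition 3:} By $C_2$-cofiniteness there is
$d_0\geq1$ such that for $d>d_0$, the space $\VV_d$ is spanned by
vectors $a_{(-2)}b$ with $a\in\VV_i$, $b\in\VV_j$ and $i+j=d-1$. Such a
vector differs from $(\partial a)*b$ by an element of $\VV_{\leq d-1}$.
Let
\[
 \lambda=\max\big(\gamma,\;o_1,\;o_2/2,\;\dots,\;o_{d_0}/d_0\big).
\]
By Lemma 2 (i), (ii) and induction, $o_d\leq d\lambda$ for all $d$, and
\begin{equation}\label{gap}
 o_d\leq(d-1)\lambda+\gamma\qquad(d>d_0).
\end{equation}

Suppose that $\lambda>\gamma$. Then $o_d=d\lambda$ for some $d\geq1$,
and by (\ref{gap}) there is a largest such $d$. For this $d$, the terms
with $j\geq1$ in Lemma 2 (iii) are strictly less than $2d\lambda$. Hence
$o_{2d}=2d\lambda$, which contradicts the maximality of $d$.

So $\lambda=\gamma$, and $o(\nu)\leq2\gamma<1$. But $\xi$ is bounded and
soft, and $\langle\xi,\nu_0\,\xi\rangle=h+N$. This contradicts
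(\ref{partial}). \QED

\begin{statement}{Corollary}
Let $0<\gamma<\frac12$. There are $d$ and $C$ such that for $N\geq2$,
every unit vector in $\HH_{\leq N}$ is a finite linear combination of
vectors $a^1_{k_1}\cdots a^m_{k_m}\Phi$ with unit vectors
$a^j\in\VV_{\leq d}$ and
\begin{equation}
 1\leq m\leq CN^{1-\gamma},\qquad|k_j|\leq CN,
\end{equation}
such that the absolute values of the coefficients add up to at most
$N^{CN^{1-\gamma}}$.
\end{statement}

\Proof Let $l\geq\max(r,2)$. In the finite-dimensional space $\HH_l$,
consider the convex hull of the vectors $(a^\dagger)_{-k}\eta$, with
$a\in\VV_{\leq r}$ and $\eta\in\HH_{l-k}$ of norm at most $1$, and
$l^\gamma\leq k\leq l$. It is compact, and its support function is the
supremum in (\ref{obs}). So it contains the ball of radius $l^{-r}$.

Thus we can split off one mode from a vector of level $l\leq N$, at the
cost of a factor $N^C$ in the sum of the coefficients. The level drops
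to some $l'\leq l-l^\gamma$. By concavity,
$l^{1-\gamma}-l'^{\,1-\gamma}\geq1-\gamma>\frac12$. After at most
$2N^{1-\gamma}$ steps the level is less than $\max(r,2)$. Since the
module is irreducible, this remaining finite-dimensional space lies in
the span of finitely many fixed products of modes applied to $\Phi$.
Choose $d\geq\max(r,2)$ large enough to include their fields. Summing
over the levels $l\leq N$ costs another factor $N+1$. \QED

\subsection{Proof of the Theorem}

The coefficients in the Corollary are large, but only their logarithm
will matter. This is because the modular group and the geometric group
are unitary at real times.

\begin{statement}{Lemma 3}
Let $F$ be a holomorphic $\HH$-valued function on the disc $|t|<\delta$.
Suppose that $\|F\|\leq e^\Lambda$ with $\Lambda\geq1$, and
$\|F(t)\|\leq1$ for real $t$. Then
$\|F(t)-F(0)\|\leq C\Lambda|t|/\delta$ for real $t$, with a numerical
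constant $C$.
\end{statement}

\Proof The two-constants theorem in the upper and lower half discs gives
$\log\|F(t)\|\leq C\Lambda|\IM t|/\delta$ for $|t|\leq\delta/2$. So $F$
is bounded by a numerical constant on $|t|\leq\delta/2\Lambda$, and
there the claim follows from the Schwarz lemma. For the other real $t$
it follows from $\|F(t)-F(0)\|\leq2$. \QED

\noindent{\it Proof of the Theorem:} Choose $\gamma\in(0,\frac12)$ and
$\alpha'$ with $1-\gamma<\alpha'<\alpha$. Let $\xi\in\HH_{\leq N}$ be a
unit vector, where we may assume $N\geq2$. Expand $\xi$ according to the
Corollary, and apply Proposition 2 to each term, with a constant
multiple of $N$ in place of $N$ and with $-2\pi t$ in place of $t$. We
find that
\[
 F(t)=\Delta^{-it}V(t)\xi
\]
extends holomorphically to a disc which does not depend on $N$, and that
on this disc
\[
 \|F(t)\|\leq N^{CN^{1-\gamma}}\leq e^{CN^{\alpha'}} .
\]
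For real $t$ we have $\|F(t)\|=1$. Lemma 3 gives (\ref{groups}), with
$\alpha'$ in place of $\alpha$, for $t$ in the disc. For the other real
$t$ this bound is trivial. This proves (ii).

The function $\Delta^{-it}\xi=F(t)-\Delta^{-it}(V(t)\xi-\xi)$ is
differentiable at $t=0$. By Stone's theorem $\xi\in D(\log\Delta)$, and
$F'(0)=-i\Km\xi$. Hence $\|\Km\xi\|\leq CN^{\alpha'}$. Now write an
arbitrary finite-energy vector as $\xi=\sum_j\xi_j$, where $\xi_j$
comprises the levels $l$ with $2^j\leq l+1<2^{j+1}$. By the
Cauchy-Schwarz inequality,
\[
 \|\Km\xi\|\leq C\sum_j2^{j\alpha'}\|\xi_j\|\leq
 C\|(1+L_0)^\alpha\xi\| .
\]
The finite-energy vectors are a core for $L_0$, the operator $T(\beta)$
is $L_0$-bounded, and $\log\Delta$ is closed. This gives (i). \QED

\section{Consequences and examples}\label{sec:cons}

\subsection{The canonical product state}

In the vacuum sector, the product states considered in \cite{KL,LMR}
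depend on a choice of diffeomorphisms, one for each interval. Their
modular groups are implemented by groups $e^{-2\pi itT(b)}$, with smooth
real functions $b$. For the canonical choice one can take $b=\beta$,
while the other product states have $b\neq\beta$ on $E$.

\begin{statement}{Proposition 4}
Let $b$ be a smooth real function on $S^1$. If $b=\beta$, the norm of
$\log\Delta+2\pi T(b)$ on $\HH_{\leq N}$ is $O(N^{1/2+\eps})$ for every
$\eps>0$. Otherwise it is bounded below by a positive multiple of $N$,
for large $N$.
\end{statement}

\Proof By the Theorem it suffices to prove the lower bound for $T(f)$,
where $f=b-\beta\neq0$. Since $f$ is real, $\hat f_k\neq0$ for some
$k\geq0$. Let $\psi\in\HH_0$ be a unit vector, and $\xi_N$ the
normalization of $L_{-N}\psi$. We have
$\|L_{-N}\psi\|^2=2Nh+\frac c{12}(N^3-N)$, and
$L_kL_{-N}\psi=(N+k+h\delta_{k,0})L_{k-N}\psi$ for $N>k$. Hence
$N^{-1}\langle\xi_{N-k},T(f)\xi_N\rangle\to\hat f_k$. \QED

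To relate this to the second question of \cite{LMR}, let the net be
completely rational, $E$ a symmetric $n$-interval, $M=A(E)$ and
$\Phi=\Omega$. By \cite{KL}, see \cite[Prop.~2]{LMR}, $V(t)$ equals
$(d\varphi_E/d\widehat\varphi_{E'})^{it}$ up to a phase. Here
$\varphi_E$ is the canonical product state on $M$, and
$\widehat\varphi_{E'}$ is its counterpart on $M'$. Let $\omega$ and
$\omega'$ be the vacuum states on $M$ and $M'$. The chain rule for
spatial derivatives gives, again up to a phase,
\begin{equation}\label{coc}
 \Delta^{-it}V(t)=(D\omega:D\varphi_E)_{-t}\cdot
 (D\omega':D\widehat\varphi_{E'})_t .
\end{equation}
So the ultraviolet regularity has a precise form. The two-sided Connes
cocycle (\ref{coc}) is analytic on finite-energy vectors, and its
derivative at $t=0$ is of order $L_0^{1/2+\eps}$. If $V(t)$ is replaced
by any other geometric flow, the derivative is of order $L_0$.

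\subsection{Local temperature}

The local temperature of \cite{ABCH} is defined by the relative entropy
$S$ of energetic, sharply localized excitations. The Theorem determines
this entropy for unitary excitations of any shape.

\begin{statement}{Proposition 5}
Let $\frac12<\alpha\leq1$. For all unitaries $u\in M$ with
$\xi=u\Phi\in D(L_0)$, the vector states on $M$ satisfy
\begin{equation}
 \big|\,S(\omega_\xi\|\omega_\Phi)-2\pi\langle\xi,T(\beta)\xi\rangle\,
 \big|\leq C\,\langle\xi,(1+L_0)\xi\rangle^\alpha ,
\end{equation}
with $C$ independent of $u$.
\end{statement}

\Proof The vectors $\xi$ and $\Phi$ induce the same state on $M'$.
Therefore the relative modular operator in Araki's definition of $S$ is
$\Delta$, and $S(\omega_\xi\|\omega_\Phi)=-\langle\xi,\log\Delta\,
\xi\rangle$. Since $\Km$ is symmetric, interpolation between
(\ref{main}) and its adjoint shows that
$(1+L_0)^{-\alpha/2}\Km(1+L_0)^{-\alpha/2}$ is bounded. Jensen's
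inequality completes the proof. \QED

In the coordinate $x$, the inverse temperature at high energy is thus
$2\pi/\zeta'(x)$, as conjectured in \cite{ABCH}. For $n=2$ and
$M=\widehat A(E)$, the algebra $M$ is the double cone algebra of the
boundary theory in \cite[Sect.~2.2]{LMR}. The flow in the double cone
which was computed there for a product state is therefore also the
leading part of the vacuum modular flow, in the sense of (\ref{main})
and (\ref{groups}).

The Theorem has content for $n=1$ as well. There $T(\beta)$ is a
M\"obius generator, and (\ref{main}) says that the modular Hamiltonian
of an interval in an excited state of finite energy differs from this
generator by $O(L_0^{1/2+\eps})$.

\subsection{Lessons from free fields}

\begin{statement}{Proposition 6}
(i) For the Virasoro net with $c=\frac12$ and $\Phi=\Omega$, there are a
2-interval $E$ and an algebra $M$ for which (\ref{main}) fails for every
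$\alpha<\frac12$.

(ii) For the $U(1)$ current, with $\Phi=\Omega$, $M=A(E)$ and any
$n$-interval with $n\geq2$, (\ref{main}) fails for every $\alpha<1$.
\end{statement}

\Proof (i) Let $E=\{z:\IM z^2>0\}$, so that
$\beta=\frac12\sin2\vartheta$ and $T(\beta)=\frac1{4i}(L_2-L_{-2})$. Let
$M$ be the even part of the algebra of the real Fermi field in $E$,
acting on the even subspace. By \cite[Prop.~1, Cor.~3]{RT}, the real
Fermi field in $E$ is isomorphic to a complex Fermi field in the upper
half circle, by an isomorphism which preserves the vacuum. The Virasoro
modes of the complex field become $\frac12L_{2k}-\frac14J_k$. Here the
$J_k=J_{-k}^*$ are even operators with $[J_k,J_l]=k\delta_{k+l,0}$ and
$[L_0,J_k]=-2kJ_k$. The Bisognano-Wichmann property of the complex field
now gives
\[
 \Km=\frac\pi{4i}\,(J_1-J_{-1}).
\]
For $\xi=J_{-1}^l\Omega\in\HH_{2l}$ this implies
$\|\Km\xi\|=\frac\pi4\|(1+L_0)^{1/2}\xi\|$.

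(ii) Let $j_k$ be the modes of the current, so that
$L_k=\frac12\sum_m:\!j_mj_{k-m}\!:$. The modular group of $A(E)$ is a
second quantized group \cite{EO}, and so it preserves the particle
number. Since $\beta$ has $2n\geq4$ zeros, $\hat\beta_{-k}\neq0$ for
some $k\geq2$. Let $\xi_l\in\HH_{kl}$ be the normalization of
$(j_{-1}j_{1-k})^l\Omega$. If (\ref{main}) holds, then
$\xi_l\in D(\log\Delta)$ and
$\langle\xi_{l+1},\log\Delta\,\xi_l\rangle=0$. Only the term
$j_{-1}j_{1-k}$ of $L_{-k}$ connects $\xi_l$ with $\xi_{l+1}$, and its
matrix element is at least $l$. Hence
\[
 \|\Km\xi_l\|\geq2\pi\,|\langle\xi_{l+1},T(\beta)\xi_l\rangle|
 \geq2\pi\,|\hat\beta_{-k}|\;l ,
\]
which grows linearly with the energy. \QED

The vectors in (ii) are exactly of the kind excluded by Proposition 3:
all their energy sits in at most two modes. The failure of universality
for the current is therefore invisible in the short-distance behaviour
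of the two-point function. It is an effect of large amplitudes.

\section{Loose ends}

We have shown that in $C_2$-cofinite models the modular Hamiltonian of
an $n$-interval splits into a universal geometric term of the order of
the energy, and a remainder of the order of its square root, up to an
arbitrarily small loss in the exponent. The remainder takes the place of
the mixing of the free Fermi field. It contains all the dependence on
the state and on the choice of the algebra between $A(E)$ and
$\widehat A(E)$. Three questions remain open.

First, does the converse hold? Proposition 6 (ii) suggests that a
remainder of lower order than $L_0$ characterizes rationality. We have
proved the failure only for the $U(1)$ current.

Second, can one take $\alpha=\frac12$, and does each of the two cocycles
in (\ref{coc}) obey the estimate separately? Our argument controls only
their product. Even an optimal form of Proposition 3 would leave a
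factor $\log N$, coming from Proposition 2.

Third, what happens for non-chiral fields? The proof of Proposition 1
uses that all pre-images of a positive number under $g$ lie in $E$. For
a field depending on both lightlike coordinates, the two coordinates may
end up in different intervals, and then the point leaves the union of
double cones. The extension of (\ref{main}) to the charged sectors of a
full two-dimensional rational theory therefore needs an additional idea.

\end{document}
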